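\documentclass[centertags,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\detp}{\operatorname{det}_p}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbation determinants as eigenvalue products]
{Perturbation determinants in Banach spaces -- A short proof based on
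the eigenvalue product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hansmann's theorem on regularized perturbation
determinants for $l_p$-ideals of Banach space operators. We define the
determinant as a product over eigenvalues and show that it is locally
the determinant of a matrix times an exponential. Neither approximation
by finite rank operators nor a multiplication formula is needed. All
constants are preserved, including those in the resulting eigenvalue
estimates. In addition, the finite rank operators need no longer be
dense in the ideal, and a product representation left open by Hansmann
is established.
\end{abstract}

\maketitle

\section{Introduction}

Perturbation determinants turn questions about eigenvalues into
questions about zeros of analytic functions. For Hilbert space operators
they are a classical tool \cite{GK,Simon}. Building on work of Demuth,
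Hanauska, Hansmann and Katriel \cite{DHHK}, Hansmann \cite{H} made them
available on an arbitrary complex Banach space $X$. The purpose of this
paper is to give a simpler proof of his theorem.

What does the theorem say? Let $A$ be a bounded operator on $X$ and let
$K$ belong to an $l_p$-ideal $\I$. Roughly, this is a quasi-normed ideal
in which the finite rank operators are dense and whose quasi-norm
controls the $l_p$-norm of the eigenvalues. According to
\cite[Theorems 4.3 and 4.10]{H}, the $p$-regularized determinant extends
continuously from the finite rank operators to $\I$, and
\[
 D(\lambda)=\detp\bigl(I-K(\lambda-A)^{-1}\bigr)
\]
is analytic on the resolvent set of $A$, satisfies an explicit growth
bound, and vanishes exactly on the spectrum of $A+K$. At a discrete
eigenvalue the order of the zero is the algebraic multiplicity. It
follows that the number $n_{A+K}(s)$ of discrete eigenvalues of modulus
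greater than $s$ satisfies
\begin{equation}\label{eq:intro}
 n_{A+K}(s)\le C_{p,\I}\,\frac{s}{(s-\|A\|)^{p+1}}\,\|K\|_\I^p,
 \qquad s>\|A\|.
\end{equation}

The proof in \cite{H} follows the scheme of Pietsch \cite{P} and of
Gohberg, Goldberg and Krupnik \cite{GGK}. It develops regularized
determinants of finite rank operators, using Howland's analyticity
theorem, and extends them to $\I$ by continuity. Since the extension is
only known as a limit, its zeros have to be recovered. For this a
multiplication formula with correcting trace terms is derived, carried
through the limit, and applied to two factorizations, one for the
location of the zeros and one for their order.

We omit all of these steps and take the product over the eigenvalues
$\lambda_j(L)$,
\begin{equation}\label{eq:product}
 \detp(I-L):=\prod_j E(\lambda_j(L)),\qquad
 E(w):=(1-w)\exp\Bigl(\sum_{1\le k<p}\frac{w^k}{k}\Bigr),
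\end{equation}
as the definition. The growth bound and the location of the zeros can
then be read off. The one real difficulty is analyticity. If $L$ depends
analytically on a parameter, the product over the eigenvalues outside a
small circle is analytic only until an eigenvalue crosses that circle,
so it is of no use to shrink the circle and take a limit. We use instead
a continuous cut-off which produces \emph{subharmonic} functions on the
whole parameter domain, and their mean value inequality does survive the
limit. The outcome is that \eqref{eq:product} is locally a matrix
determinant times an exponential. The order of a zero is then found by
computing one codimension in two ways.

This route gives somewhat more than the original one. It shows that
Hansmann's determinant always equals \eqref{eq:product}, a question left
open in \cite[Remark 4.5]{H}. It also does not use the density of the
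finite rank operators, which fails in some natural examples (see Remark
\ref{rem:examples}).

Several of our ingredients have a history. That the sum of the
eigenvalues depends analytically on a parameter (Lemma \ref{lem:trace})
is in substance due to White \cite{W}, who used analytic multivalued
functions to prove that this sum is a trace on quasi-Banach operator
ideals of eigenvalue type $l_1$. The idea of summing a subharmonic
cut-off of $\Re w$ over the eigenvalues is taken from Kalton's work on
Hilbert space operators \cite[Lemmas 2.1 and 2.6]{Ka}. The closest
recent papers are \cite{APRS,NPS}. They deduce from White's theorem that
the product \eqref{eq:product} with $p=2$ is analytic along affine
families in the weak Weyl and entropy ideals, and then study the mean
and the first Fourier coefficient of its log-modulus on circles. Our
cut-off is built from the same two integrals. We apply them to matrices
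only, so that White's theorem need not be quoted. Lemma \ref{lem:codim}
is a form of the multiplicity theory of Gohberg and Sigal \cite{GS}. Our
contribution is the short argument that these ideas yield when combined,
together with the two additions mentioned above. Finally, in the special
case of entropy number ideals, \eqref{eq:intro} has a proof without
determinants \cite{H2}.

The paper is arranged as follows. Section 2 fixes notation and lists the
textbook facts that we use. Section 3 contains the core of the proof, a
theorem on analytic families which involves no ideal. In Section 4 we
deduce Hansmann's theorem, and in Section 5 the eigenvalue estimates.

\section{Preliminaries}

a) We write $\B(X)$ and $\F(X)$ for the bounded and the finite rank
operators on a complex Banach space $X$, and $\sigma(T)$, $\rho(T)$,
$r(T)$ for the spectrum, resolvent set and spectral radius of
$T\in\B(X)$. Analyticity of operator functions always refers to the
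operator norm. An isolated point of $\sigma(T)$ is a \emph{discrete
eigenvalue} if its Riesz projection has finite rank, and this rank is
its \emph{algebraic multiplicity}. The set of these points is
$\sigma_d(T)$.

We call $T$ a \emph{Riesz operator} if
$\sigma(T)\setminus\{0\}\subset\sigma_d(T)$. Compact operators are
examples. The finite or infinite list of non-zero eigenvalues of a Riesz
operator, repeated by algebraic multiplicity, is denoted by
$(\lambda_j(T))$. We need the spectral mapping theorem with
multiplicities \cite[Theorems VII.3.11 and VII.3.19]{DS}: if $T$ is a
Riesz operator and $g$ is analytic near $\sigma(T)\cup\{0\}$ with
$g(0)=0$, then $g(T)$ is a Riesz operator whose list consists of the
non-zero numbers among the $g(\lambda_j(T))$.

b) We use three facts from potential theory \cite[Chapters 1 and 2]{R}.
If $f$ is analytic, then $\log|f|$ satisfies the sub-mean inequality on
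circles. A continuous real function which satisfies this inequality on
all sufficiently small circles about each point is subharmonic, and so
its value at the center of \emph{any} closed disk in its domain is at
most its mean over that disk. A continuous function which equals all
these means is harmonic.

c) Fix $p>0$ and let $E$ be as in \eqref{eq:product}. For $|w|<1$ we
have $E(w)=e^{g(w)}$, where
\begin{equation}\label{eq:g}
 g(w):=-\sum_{k\ge p}\frac{w^k}{k},\qquad\text{and}\qquad
 |g(w)|\le 2|w|^p\quad\text{if } |w|\le\tfrac12 .
\end{equation}
Since also $\log|E(w)|\le\log(1+|w|)+\sum_{1\le k<p}|w|^k/k$, there is a
smallest constant $\Gamma_p$ with $|E(w)|\le\exp(\Gamma_p|w|^p)$ on
$\C$. Operators of rank one show that any constant allowed in
\cite[Proposition 3.4]{H} is at least this $\Gamma_p$.

Let $L$ be a Riesz operator with $\sum_j|\lambda_j(L)|^p<\infty$. By
\eqref{eq:g} the product \eqref{eq:product} converges absolutely, so it
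vanishes only if one of its factors does. Hence
\begin{gather}
 \detp(I-L)=0\quad\Longleftrightarrow\quad 1\in\sigma(L),
 \label{eq:zero}\\
 |\detp(I-L)|\le\exp\Bigl(\Gamma_p\sum_j|\lambda_j(L)|^p\Bigr).
 \label{eq:growth}
\end{gather}
For $L$ of finite rank, \eqref{eq:product} is the usual regularized
determinant
\[
 \det(I-L)\exp\Bigl(\sum_{1\le k<p}\frac{\tr L^k}{k}\Bigr).
\]

\section{Determinants for analytic families}

\begin{definition}
Let $G\subset\C$ be open. An analytic function $L:G\to\B(X)$ is
\emph{$p$-admissible} if its values are Riesz operators and
$\sum_j|\lambda_j(L(z))|^p$ is locally bounded on $G$.
\end{definition}

Given $z_0\in\C$, let $\Oo(X)$ be the complex vector space of germs at
$z_0$ of analytic $X$-valued functions. A $\B(X)$-valued function $S$
which is analytic near $z_0$ acts on $\Oo(X)$ by pointwise
multiplication, and we put
\[
 \nu_{z_0}(S):=\dim\bigl(\Oo(X)/S\Oo(X)\bigr)\in\{0,1,\dots,\infty\}.
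\]
The order of vanishing of a scalar analytic function $f$ at $z_0$ is
written $\ord_{z_0}f$.

\begin{thm}\label{thm:family}
If $L:G\to\B(X)$ is $p$-admissible, then $d(z):=\detp(I-L(z))$ is
analytic on $G$, and $\ord_{z_0}d=\nu_{z_0}(I-L)$ for every $z_0\in G$.
\end{thm}

The proof rests on three lemmas. The first is the standard way of
splitting off the large eigenvalues, cf.\ \cite[Section VII.1.3]{Kato}.

\begin{lemma}\label{lem:split}
Let $T$ be an analytic function near $z_0$ whose values are Riesz
operators on $X$. Then there are a decomposition $X=X_1\oplus X_2$ into
closed subspaces, with $\dim X_1<\infty$, and analytic operator
functions $U,M,N$ near $z_0$ such that
\[
 T(z)=U(z)\bigl(M(z)\oplus N(z)\bigr)U(z)^{-1}
 \qquad\text{and}\qquad r(N(z))<\tfrac12 .
\]
\end{lemma}

\begin{proof}
Choose a circle about $0$ of radius less than $1/2$ which avoids
$\sigma(T(z_0))$. For $z$ near $z_0$ it avoids $\sigma(T(z))$, and the
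Riesz projection $Q(z)$ of $T(z)$ for its interior is analytic in $z$.
Put $Q_0=Q(z_0)$, $X_1=\Ker Q_0$ and $X_2=\Ran Q_0$. Then
$\dim X_1<\infty$ because $T(z_0)$ is a Riesz operator. The operator
\[
 U(z):=Q(z)Q_0+(I-Q(z))(I-Q_0)
\]
equals $I$ at $z_0$, so it is invertible nearby, and $QU=UQ_0$. Hence
$U^{-1}TU$ commutes with $Q_0$, and its part $N(z)$ in $X_2$ is similar
to the part of $T(z)$ in $\Ran Q(z)$.
\end{proof}

The second lemma contains the analysis.

\begin{lemma}\label{lem:trace}
If $T:G\to\B(X)$ is $1$-admissible, then
$\tau(z):=\sum_j\lambda_j(T(z))$ is analytic on $G$.
\end{lemma}

\begin{proof}
For $w\in\C$ define
\[
 \psi(w):=\Re w+\frac1\pi\int_0^{2\pi}\log|1-we^{it}|\,(1+\cos t)\,dt .
\]
If $|w|\le1$, then $\log|1-we^{it}|=-\sum_{k\ge1}\Re(w^ke^{ikt})/k$ in
$L_2(0,2\pi)$, and only the term $k=1$ contributes to the integral. If
$|w|>1$, we first write $|1-we^{it}|=|w|\,|1-w^{-1}e^{-it}|$. This gives
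\[
 \psi(w)=\begin{cases}0,&|w|\le1,\\
 \Re(w-w^{-1})+2\log|w|,&|w|>1.\end{cases}
\]
Thus $\psi$ is continuous, $|\psi(w)|\le3|w|$, and
$\psi(nw)/n\to\Re w$ as $n\to\infty$.

Let $\Psi_T(z):=\sum_j\psi(\lambda_j(T(z)))$. Near any point of $G$ we
split $T$ as in Lemma \ref{lem:split}. The eigenvalues of $N(z)$ do not
contribute, so $\Psi_T(z)$ is the sum of $\psi$ over the eigenvalues of
the matrix $M(z)$. In particular $\Psi_T$ is continuous, and
\[
 \Psi_T(z)=\Re\tr M(z)+\frac1\pi\int_0^{2\pi}
 \log\bigl|\det\bigl(I-e^{it}M(z)\bigr)\bigr|\,(1+\cos t)\,dt .
\]
The first term is harmonic. The second satisfies the sub-mean inequality
on small circles by Fubini's theorem, since $1+\cos t\ge0$ and the
integrand is locally bounded above. Therefore $\Psi_T$ is subharmonic on
all of $G$.

The same applies to $nT$. The subharmonic functions $\Psi_{nT}/n$ are
bounded in modulus by the locally bounded function
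$3\sum_j|\lambda_j(T(z))|$. By dominated convergence, first for the sum
and then for the integral, they converge pointwise to $\Re\tau$, and
\[
 \Re\tau(z)\le\frac1{\pi r^2}\int_{|\zeta-z|\le r}\Re\tau(\zeta)\,dm(\zeta)
\]
for every closed disk in $G$, where $m$ is planar measure. Replacing $T$
by $-T$ and $\pm iT$, we find that $\tau$ equals its mean over every
such disk. Being locally bounded, $\tau$ is then continuous, and hence
harmonic. The family $zT(z)$ is $1$-admissible too, so $z\tau(z)$ is
also harmonic. Consequently
$4\,\partial\tau/\partial\bar z=\Delta(z\tau)-z\Delta\tau=0$.
\end{proof}

The third lemma is linear algebra.

\begin{lemma}\label{lem:codim}
Let $X=X_1\oplus X_2$ with closed subspaces and $\dim X_1<\infty$.
Suppose that $S=V(S_1\oplus S_2)W$ near $z_0$, where all functions are
analytic and $V,W,S_2$ have invertible values. Then
$\nu_{z_0}(S)=\ord_{z_0}\det S_1$.
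\end{lemma}

\begin{proof}
An analytic function with invertible values acts bijectively on germs.
So $\nu_{z_0}$ is zero for such a function and is unchanged by
multiplication with it on either side. As $\nu_{z_0}$ is additive over
direct sums, $\nu_{z_0}(S)=\nu_{z_0}(S_1)$. In the matrix $S_1$, an
entry of least order divides all the others. We can therefore move it to
the corner and clear its row and column by invertible analytic row and
column operations, which change neither $\nu_{z_0}$ nor the order of the
determinant. By induction we may assume that $S_1$ is diagonal. For a
scalar germ $f$, Taylor expansion gives $\nu_{z_0}(f)=\ord_{z_0}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Near $z_0$, write $L=U(M\oplus N)U^{-1}$ as in Lemma \ref{lem:split}.
The eigenvalue list of $L(z)$ is made up of those of $M(z)$ and $N(z)$.
With $g$ from \eqref{eq:g}, the function
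\[
 g(N(z))=\frac1{2\pi i}\int_{|\mu|=1/2}g(\mu)(\mu-N(z))^{-1}\,d\mu
\]
is analytic, and it is $1$-admissible by \eqref{eq:g} and the spectral
mapping theorem. So $\tau(z):=\sum_jg(\lambda_j(N(z)))$ is analytic by
Lemma \ref{lem:trace}. Separating the two groups of factors in
\eqref{eq:product}, we obtain
\[
 d(z)=\det(I-M(z))\,
 \exp\Bigl(\tau(z)+\sum_{1\le k<p}\frac{\tr M(z)^k}{k}\Bigr).
\]
Hence $d$ is analytic near $z_0$ and
$\ord_{z_0}d=\ord_{z_0}\det(I-M)$. Since $I-N(z)$ is invertible, Lemma
\ref{lem:codim} shows that this number is $\nu_{z_0}(I-L)$.
\end{proof}

\section{Determinants for $l_p$-ideals}

Let $\I$ be a subspace of $\B(X)$ with a quasi-norm $\|\cdot\|_\I$, and
let $q\ge1$ be such that $\|K+L\|_\I\le q(\|K\|_\I+\|L\|_\I)$ on $\I$.

\begin{definition}[{\cite[Definition 4.1]{H}}]
$\I$ is an \emph{$l_p$-ideal} with eigenvalue constant $\gamma_p$ if,
for all $L\in\I$ and $A,B\in\B(X)$,
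\begin{enumerate}
\item[(A1)] $\F(X)$ is a dense subspace of $\I$,
\item[(A2)] $\|L\|\le\|L\|_\I$,
\item[(A3)] $ALB\in\I$ and $\|ALB\|_\I\le\|A\|\,\|L\|_\I\,\|B\|$,
\item[(A4)] $\sum_j|\lambda_j(L)|^p\le\gamma_p^p\|L\|_\I^p$.
\end{enumerate}
\end{definition}

Conditions (A1) and (A2) force the elements of $\I$ to be compact. In
particular,
\begin{enumerate}
\item[(A0)] every $L\in\I$ is a Riesz operator.
\end{enumerate}
\emph{From now on we assume only (A0), (A3) and (A4).} The next theorem
contains \cite[Theorem 4.3]{H} and identifies the determinant
constructed there with the product \eqref{eq:product}.

\begin{thm}\label{thm:det}
For $K,L\in\I$ we have
\begin{equation}\label{eq:bound}
 |\detp(I-L)|\le\exp\bigl(\gamma_p^p\Gamma_p\|L\|_\I^p\bigr)
\end{equation}
and
\begin{equation}\label{eq:lip}
\begin{split}
 &|\detp(I-K)-\detp(I-L)|\\
 &\qquad\le\|K-L\|_\I
 \exp\bigl(q^{2p}\gamma_p^p\Gamma_p(\|K\|_\I+\|L\|_\I+1)^p\bigr).
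\end{split}
\end{equation}
If (A1) holds, then $L\mapsto\detp(I-L)$ is the unique continuous
extension of the regularized determinant from $\F(X)$ to $\I$.
\end{thm}

\begin{proof}
Estimate \eqref{eq:bound} is \eqref{eq:growth} combined with (A4). For
\eqref{eq:lip} we use the Cauchy estimate, as in
\cite[Theorem II.4.1]{GGK} and \cite{H}. Let $\delta=\|K-L\|_\I>0$. The
family $L_z=L+z(K-L)$ is $p$-admissible by (A0) and (A4), so
$f(z)=\detp(I-L_z)$ is entire by Theorem \ref{thm:family}. If
$0\le t\le1$ and $|z-t|=1/\delta$, then
\[
 \|L_z\|_\I\le q\bigl(\|(1-t)L+tK\|_\I+1\bigr)
 \le q^2(\|K\|_\I+\|L\|_\I+1).
\]
By \eqref{eq:bound} and the Cauchy estimate, $|f'(t)|$ is at most the
right-hand side of \eqref{eq:lip}. Integration over $[0,1]$ proves
\eqref{eq:lip}. Continuity follows because convergent sequences in $\I$
are bounded, and (A1) gives uniqueness.
\end{proof}

We can now prove the main theorem, \cite[Theorem 4.10]{H}.

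\begin{thm}\label{thm:main}
Let $A\in\B(X)$ and $K\in\I$, and put
\[
 D(\lambda):=\detp\bigl(I-K(\lambda-A)^{-1}\bigr),\qquad\lambda\in\rho(A).
\]
Then:
\begin{enumerate}
\item[(i)] $D(\lambda)\to1$ as $|\lambda|\to\infty$.
\item[(ii)] $D$ is analytic on $\rho(A)$.
\item[(iii)] $|D(\lambda)|\le
 \exp\bigl(\gamma_p^p\Gamma_p\|K(\lambda-A)^{-1}\|_\I^p\bigr)$.
\item[(iv)] $D(\lambda)=0$ if and only if $\lambda\in\sigma(A+K)$.
\item[(v)] If $\lambda_0\in\rho(A)\cap\sigma_d(A+K)$, then
 $\ord_{\lambda_0}D$ is the algebraic multiplicity of $\lambda_0$ as an
 eigenvalue of $A+K$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L(\lambda)=K(\lambda-A)^{-1}$ and $B=A+K$. By (A3), $L(\lambda)\in\I$
and $\|L(\lambda)\|_\I\le\|K\|_\I\|(\lambda-A)^{-1}\|$. This bound is
locally bounded on $\rho(A)$ and tends to $0$ at infinity. So $L$ is
$p$-admissible, and (i), (ii), (iii) follow from \eqref{eq:lip}, Theorem
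\ref{thm:family} and \eqref{eq:bound}, respectively. Next,
\begin{equation}\label{eq:factor}
 I-L(\lambda)=(\lambda-B)(\lambda-A)^{-1},
\end{equation}
which together with \eqref{eq:zero} gives (iv).

For (v), let $m$ be the algebraic multiplicity. The Riesz projection at
$\lambda_0$ decomposes $B$ as $B_1\oplus B_2$, where
$\det(\lambda-B_1)=(\lambda-\lambda_0)^m$ and $\lambda_0\in\rho(B_2)$.
By Theorem \ref{thm:family}, and by Lemma \ref{lem:codim} applied to
\eqref{eq:factor},
\[
 \ord_{\lambda_0}D=\nu_{\lambda_0}(I-L)
 =\ord_{\lambda_0}\det(\lambda-B_1)=m.\qedhere
\]
\end{proof}

\begin{rem}\label{rem:examples}
Conditions (A0), (A3) and (A4) hold on every Banach space for the full
ideal of $r$-summing operators ($r\ge1$, $p=\max(2,r)$), and for the
ideals of operators with $p$-summable Weyl or entropy numbers; see
\cite{P} and \cite[Section 5]{H}. Condition (A1) can fail for these
ideals. For instance, $r$-summing operators need not be compact, and
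for entropy numbers the failure is pointed out in
\cite[Section 1]{H2}. Theorem \ref{thm:main} applies to them without
passing to the closure of $\F(X)$.
\end{rem}

\section{Eigenvalues of perturbed operators}

For completeness we derive the estimates of \cite[Section 6]{H}. This
step is the argument of \cite{DHHK,H}, and nothing in it is new. Let
$A\in\B(X)$ and $K\in\I$. We write $\mathcal N_{A+K}(\Omega')$ for the
number of discrete eigenvalues of $A+K$ in a set $\Omega'$, counted with
algebraic multiplicity, and
$n_{A+K}(s):=\mathcal N_{A+K}(\{|\lambda|>s\})$. For $\eps>0$ let
\[
 \sigma_\eps(A):=\sigma(A)\cup
 \{\lambda\in\rho(A):\|(\lambda-A)^{-1}\|>1/\eps\}.
\]

\begin{thm}\label{thm:count}
Let $\Omega\subset(\C\cup\{\infty\})\setminus\sigma_\eps(A)$ be a simply
connected domain containing $\infty$, and let $\phi$ map $\Omega$
conformally onto the unit disk $\D$, with $\phi(\infty)=0$. If
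$\Omega'\subset\Omega$ and $r:=\sup_{\Omega'}|\phi|\in(0,1)$, then
\[
 \mathcal N_{A+K}(\Omega')\le
 \frac{\gamma_p^p\Gamma_p}{\eps^p\log(1/r)}\,\|K\|_\I^p .
\]
\end{thm}

\begin{proof}
Put $c=\gamma_p^p\Gamma_p\eps^{-p}\|K\|_\I^p$. By Theorem
\ref{thm:main} and (A3), $h=D\circ\phi^{-1}$ is analytic on $\D$, with
$h(0)=1$ and $|h|\le e^c$. Let $w_1,\dots,w_m$ be its zeros in
$\{|w|\le r\}$, repeated according to order. Dividing $h$ by their
Blaschke product and applying the maximum principle, we get
$1\le e^c|w_1\cdots w_m|\le e^cr^m$. Finally,
$\mathcal N_{A+K}(\Omega')\le m$ by Theorem \ref{thm:main}(v).
\end{proof}

\begin{cor}\label{cor:disk}
Suppose that $R\ge r(A)$ and that
$\|(\lambda-A)^{-1}\|\le C_A/(|\lambda|-R)$ for $|\lambda|>R$. Then, for
$s>R$,
\[
 n_{A+K}(s)\le
 \frac{C_A^p\gamma_p^p\Gamma_p\|K\|_\I^p}
 {\sup_{R<t<s}(t-R)^p\log(s/t)}
 \le C_A^p\gamma_p^p\Gamma_p\frac{(p+1)^{p+1}}{p^p}
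 \frac{s}{(s-R)^{p+1}}\|K\|_\I^p .
\]
\end{cor}

\begin{proof}
For $R<t<s$ apply Theorem \ref{thm:count} with
$\Omega=\{|\lambda|>t\}\cup\{\infty\}$, $\Omega'=\{|\lambda|>s\}$,
$\phi(\lambda)=t/\lambda$ and $\eps=(t-R)/C_A$. For the second
inequality take $t=(R+ps)/(p+1)$ and use $\log(s/t)\ge(s-t)/s$.
\end{proof}

\begin{rem}
The choice $R=\|A\|$, $C_A=1$ gives \eqref{eq:intro} with the constant
of \cite[Corollary 6.6]{H}. If $R>0$, differentiation shows that the
supremum is attained at $t=R/(pw)$, where $w>0$ solves
$we^w=Re^{1/p}/(ps)$. Its value is $(R/w)^p(1/p-w)^{p+1}$, which turns
the first inequality into the Lambert function bound of
\cite[Theorem 6.5]{H}.
\end{rem}

\end{document}
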